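\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\PP}{\mathcal{P}'}
\newcommand{\g}{\mathfrak{g}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of Schur--Weyl duality for the Burau representation]%
{A short proof of Schur--Weyl duality\\ for the Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

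\begin{document}
\begin{abstract}\noindent
Let $\bE=\C^n$ be the Burau representation of the braid group $B_n$,
in which the standard generators have eigenvalues $q_1,q_2$, and put
$q=-q_2/q_1$. Doty and Giaquinto proved that, when $q$ is not a root of
unity, $B_n$ and the algebra $\PP_r([n]_q)$ of partial permutation
diagrams generate each other's centralizers on $\bE^{\otimes r}$, and
that the second action is faithful exactly when $n>r$. We give a short
proof by linear algebra. Polynomial interpolation and one commutator
identity reduce the duality to the case $r=1$. We take no Zariski
closure and construct no irreducible module. The proof also applies at
roots of unity, provided that $[n]_q=1+q+\cdots+q^{n-1}$ is nonzero and
the order of $-q$ exceeds $r$.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The ground field is $\C$, algebras are unital, and $n,r$ are positive
integers. The Burau representation $\bE$ of $B_n$ deforms the
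permutation representation of the symmetric group on $n$ letters, whose
tensor powers are centralized by the partition algebras. Doty and
Giaquinto \cite[Theorem~9.4]{DG21} found what the deformation does to
the centralizer. If the parameter $q$ is not a root of unity, then
$\End_{B_n}(\bE^{\otimes r})$ is the image of the smaller algebra
$\PP_r([n]_q)$ spanned by the partial permutation diagrams, which is a
rescaled form of the rook monoid algebra.

Their argument has two halves. The first shows that the Zariski closure
of the image of $B_n$ in the reduced Burau representation $\bF$ contains
$\SL(\bF)$. It uses one-parameter subgroups, a case distinction on the
determinant, and an inductive matrix calculation. The second finds a
presentation and the irreducible modules of $\PP_r([n]_q)$, decomposes
$\bE^{\otimes r}$ by means of classical Schur--Weyl duality, and
compares dimensions. One can shorten the first half by quoting density
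theorems of Marin \cite{Mar07} (for transcendental $q$) or Kuperberg
\cite{Kup11}, and the second by quoting Solomon's duality \cite{Sol02}
between $\GL(\bF)$ and the rook monoid. That moves the work into the
quoted theorems. The later duality for twin groups \cite{DG-twin} also
rests on a density theorem.

In this paper we prove the full statement, as Theorem \ref{thm:main},
without either half. The only results we quote for it are Newton's
identities, Maschke's theorem, and the double centralizer theorem.

The central step is Theorem \ref{thm:refl}. It says that if some complex
reflections, each of order greater than $r$, generate an algebra $A$,
then their $r$th tensor powers generate the algebra of all symmetric
tensors in $A^{\otimes r}$. The reason is that a Lie algebra of matrices
containing a rank one idempotent $u$ is closed under ordinary
multiplication by $u$. Thus no Lie algebra has to be computed, and it is
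enough to know the associative algebra $A$. The Burau generators are
scalar multiples of reflections, and for them $A$ is the commutant of a
single matrix $P$ of rank one (Lemma \ref{lem:A}). The symmetric tensors
in $A^{\otimes r}$ are then precisely the operators that commute with
$\PP_r([n]_q)$.

The proof needs only that $[n]_q\ne0$ and that $-q$ has order greater
than $r$. In that range it answers the question about roots of unity
raised in the introduction of \cite{DG21}.

\subsection*{Acknowledgments}
Several ingredients are borrowed. Lemma \ref{lem:newton} is a standard
step in the proof of classical Schur--Weyl duality; see
\cite[\S5.18]{EGH11}. The expression $[u,[u,x]]+[u,x]$ is evaluated for
one pair of matrices in the proof of \cite[Proposition~A.5]{DG21}, and
our interpolation step takes the place of the one-parameter subgroups of
that appendix. The idea that an operator of rank one forces a linear Lie
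algebra to be large goes back at least to Kostant \cite{Kos58}. The link
between Solomon's duality and the Weyl group of type $B$ is found, at
the level of Hecke algebras, in Halverson and Ram \cite{HR04}. Brundan
and Kleshchev \cite[\S2]{BK08} describe the analogous centralizer for a
nilpotent matrix by symmetric tensors, and Andr\'e and Martins
\cite{AM24} approach Solomon's duality through Schur algebras. We have
not found Theorem \ref{thm:refl} in the literature.

\section{The Burau representation}\label{sec:Burau}\noindent
Fix nonzero scalars $q_1,q_2$, and put $q=-q_2/q_1$ and
$[n]_q=1+q+\cdots+q^{n-1}$. Let $\bE$ be the space of column vectors
with standard basis $\ee_1,\dots,\ee_n$, and let
$\ee_1^*,\dots,\ee_n^*$ be the dual basis of row vectors. For
$1\le i\le n-1$, the generator $\sigma_i$ of $B_n$ acts on $\bE$ by the
operator $\beta_i$ given by
\begin{gather*}
\beta_i\ee_i=(q_1+q_2)\ee_i+q_1\ee_{i+1},\qquad
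\beta_i\ee_{i+1}=-q_2\ee_i,\\
\beta_i\ee_j=q_1\ee_j\quad(j\ne i,i+1).
\end{gather*}
Introduce the column and row vectors
\begin{align*}
\ff_0&=\ee_1+\cdots+\ee_n, &
\ff_i&=q_2\ee_i+q_1\ee_{i+1},\\
\phi_0&=\ee_1^*+q\ee_2^*+\cdots+q^{n-1}\ee_n^*, &
\phi_i&=\ee_i^*-\ee_{i+1}^*,
\end{align*}
where again $1\le i\le n-1$. From the definitions,
\begin{equation}\label{eq:basic}
\beta_i=q_1+\ff_i\phi_i,\qquad
\phi_0\ff_i=\phi_i\ff_0=0,\qquad
\phi_0\ff_0=[n]_q,
\end{equation}
and
\begin{equation}\label{eq:pairings}
\phi_i\ff_i=q_2-q_1,\qquad
\phi_i\ff_{i+1}=-q_2,\qquad
\phi_{i+1}\ff_i=q_1,
\end{equation}
the last two for $i\le n-2$. The vectors $\ff_1,\dots,\ff_{n-1}$ are
independent, so they form a basis of the hyperplane $\bF=\ker\phi_0$.
This hyperplane is the reduced Burau representation. Likewise
$\phi_1,\dots,\phi_{n-1}$ form a basis of the row vectors that vanish on
$\ff_0$. Finally, put
\[
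P=\ff_0\phi_0,\qquad \Comm(P)=\{X\in\End(\bE): XP=PX\}.
\]
Thus $P\ee_j=q^{j-1}\ff_0$ and $P^2=[n]_qP$.

\begin{lem}\label{lem:A}
The algebra $A$ generated by $\beta_1,\dots,\beta_{n-1}$ is $\Comm(P)$.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, $A$ is generated by the $\ff_i\phi_i$ with
$1\le i\le n-1$, and these annihilate $P$ on both sides. So
$A\subset\Comm(P)$.

Let $1\le i,j\le n-1$. By \eqref{eq:pairings}, the product
$(\ff_i\phi_i)\cdots(\ff_j\phi_j)$, taken over the consecutive indices
from $i$ up or down to $j$, is a nonzero multiple of $\ff_i\phi_j$.
Hence $A$ contains the span of these $\ff_i\phi_j$, which is the space
of all $Y\in\End(\bE)$ with $\phi_0Y=0$ and $Y\ff_0=0$.

Now let $X\in\Comm(P)$, so that $(X\ff_0)\phi_0=\ff_0(\phi_0X)$.
Applying both sides to $\ee_1$ gives $X\ff_0=c\,\ff_0$ for a scalar $c$.
Substituting this back gives $\phi_0X=c\,\phi_0$. So $Y=X-c$ lies in
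$A$, and therefore so does $X$.
\end{proof}

\section{Tensor powers of reflections}\label{sec:refl}\noindent
Let $V$ be a finite-dimensional vector space, and identify
$\End(V^{\otimes r})$ with $\End(V)^{\otimes r}$. For $x\in\End(V)$,
write $x_{(j)}$ for $x$ acting in the $j$th tensor place, and put
\[
D(x)=x_{(1)}+\cdots+x_{(r)}.
\]
The map $D$ is linear, and $[D(x),D(y)]=D([x,y])$ because operators in
different places commute. For a subalgebra $A\subset\End(V)$, let
$\Gamma^rA$ be the algebra of symmetric tensors in $A^{\otimes r}$, that
is, those fixed by every permutation of the factors.

\begin{lem}\label{lem:newton}
The algebra $\Gamma^rA$ is generated by the $D(a)$ with $a\in A$.
\end{lem}

\begin{proof}
Each $D(a)$ lies in $\Gamma^rA$. The space $\Gamma^rA$ is spanned by the
tensors
\[
\sum_{w\in S_r}a_{w(1)}\otimes\cdots\otimes a_{w(r)}
=\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}
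\Big(\sum_{i\in I}a_i\Big)^{\otimes r}\qquad(a_i\in A),
\]
and hence by the powers $a^{\otimes r}$ with $a\in A$. By Newton's
identities, the product $a^{\otimes r}=a_{(1)}\cdots a_{(r)}$ of
commuting operators is a polynomial in their power sums
$\sum_j a_{(j)}^k=D(a^k)$.
\end{proof}

The next theorem replaces the density argument. It makes no
irreducibility or semisimplicity assumption on $V$.

\begin{thm}\label{thm:refl}
Let $u_1,\dots,u_m\in\End(V)$ be idempotents of rank one, and let
\[
g_i=c_i(1-u_i+t_iu_i),
\]
where $c_i\ne0$ and the scalars $1,t_i,\dots,t_i^r$ are distinct, for
each $i$. Let $A$ be the algebra generated by the $g_i$. Then the
algebra $R$ generated by the $g_i^{\otimes r}$ is $\Gamma^rA$.
\end{thm}

\begin{proof}
Clearly $R\subset\Gamma^rA$. The set
\[
\g=\{x\in\End(V): D(x)\in R\}
\]
is a vector space that contains $1$ and is closed under commutators. By
Lemma \ref{lem:newton}, it suffices to show that $A\subset\g$.

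First, $u_i\in\g$. Indeed, $V^{\otimes r}$ is spanned by pure tensors
whose factors each lie in $\im u_i$ or in $\ker u_i$. If exactly $k$
factors lie in $\im u_i$, then $D(u_i)$ multiplies the tensor by $k$,
while $g_i^{\otimes r}$ multiplies it by $c_i^rt_i^k$. The latter
scalars are distinct for $0\le k\le r$, so some polynomial $h$ satisfies
$h(c_i^rt_i^k)=k$ for all these $k$. Then
$D(u_i)=h(g_i^{\otimes r})\in R$.

Second, $u_i\g\subset\g$. Write $u=u_i$ and let $x\in\g$. Since $u^2=u$,
we have $[u,[u,x]]=ux-2uxu+xu$, and so
\begin{equation}\label{eq:key}
2ux=[u,[u,x]]+[u,x]+2uxu.
\end{equation}
As $u$ has rank one, $uxu$ is a scalar multiple of $u$. Thus all three
terms on the right of \eqref{eq:key} lie in $\g$.

It follows that $\g$ contains every word in the $u_i$, and therefore
contains $A$.
\end{proof}

\section{The algebra $\PP_r(z)$ and its action}\label{sec:rook}\noindent
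A \emph{partial permutation diagram} has a top row and a bottom row of
nodes, each numbered $1,\dots,r$, and a set of edges. Each edge joins a
top node to a bottom node, and no two edges share a node. A node on no
edge is \emph{isolated}. For $z\in\C$, these diagrams form a basis of a
subalgebra $\PP_r(z)$ of the partition algebra. To multiply two of them,
place $d_1$ above $d_2$ and merge the two adjacent rows into a middle
row. Then
\[
d_1d_2=z^N\,d_1\circ d_2,
\]
where the edges of $d_1\circ d_2$ are the paths from top to bottom, and
$N$ counts the middle nodes that are isolated in both diagrams.

The diagrams with $r$ edges form the symmetric group $S_r$. Let $p_j$ be
the identity diagram with its $j$th edge deleted. Any diagram $d$ can be
completed to some $w\in S_r$ by adding edges, and then
$d=w\prod_b p_b$, where $b$ runs over the isolated bottom nodes of $d$.
So $S_r$ and the $p_j$ generate $\PP_r(z)$.

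Now take $z=[n]_q$, and let a diagram $d$ act on $\bE^{\otimes r}$ by
\begin{equation}\label{eq:action}
d\cdot(v_1\otimes\cdots\otimes v_r)
=\Big(\prod_b\phi_0v_b\Big)\,y_1\otimes\cdots\otimes y_r .
\end{equation}
Here $b$ again runs over the isolated bottom nodes, $y_a=v_c$ if the top
node $a$ is joined to the bottom node $c$, and $y_a=\ff_0$ if $a$ is
isolated. In words, vectors travel up the edges, an isolated top node
creates $\ff_0$, and an isolated bottom node applies $\phi_0$.

This is an action of $\PP_r([n]_q)$. To see it, apply $d_2$ and then
$d_1$. An input vector reaches the top if it lies on a path from bottom
to top, and is otherwise evaluated by $\phi_0$. Every top node not on
such a path receives $\ff_0$. So far this is the action of
$d_1\circ d_2$. The only other contribution is a factor
$\phi_0\ff_0=[n]_q$ from each middle node isolated in both diagrams.

Under \eqref{eq:action}, $S_r$ permutes the tensor places and $p_j$ acts
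as $P_{(j)}$. Hence this is the action considered in \cite[\S9]{DG21}.

\begin{prop}\label{prop:faithful}
Let $[n]_q\ne0$. Then $\bE^{\otimes r}$ is a faithful
$\PP_r([n]_q)$-module precisely when $n>r$.
\end{prop}

\begin{proof}
If $n>r$, then $\ff_0,\ee_1,\dots,\ee_r$ are linearly independent. Since
$\phi_0\ee_b=q^{b-1}\ne0$, a diagram $d$ sends
$\ee_1\otimes\cdots\otimes\ee_r$ to a nonzero multiple of a tensor
product of these vectors. That product determines $d$, as it has $\ee_c$
in place $a$ exactly when $d$ joins the top node $a$ to the bottom node
$c$. So the diagrams act by linearly independent operators.

If $n\le r$, let $S_n\subset S_r$ permute the first $n$ places, and put
\[
\alpha=\Big(\sum_{w\in S_n}\sgn(w)\,w\Big)
\prod_{j=1}^n\big([n]_q-p_j\big).
\]
Every term involving some $p_j$ has fewer than $r$ edges, so the
identity diagram has coefficient $[n]_q^n$ in $\alpha$. Thus
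$\alpha\ne0$. Since $\phi_0([n]_q-P)=0$, the product over $j$ maps
$\bE^{\otimes r}$ into $\bF^{\otimes n}\otimes\bE^{\otimes(r-n)}$. The
alternating sum kills this space, because $\dim\bF<n$. So $\alpha$ acts
as zero.
\end{proof}

\begin{rmk}
Both arguments are adapted from the usual ones for $S_r$. Xiao
\cite{Xia14} determines the whole annihilator of tensor space in the
rook monoid algebra, using an element of the same kind as $\alpha$.
\end{rmk}

\section{The main result}\label{sec:main}\noindent
Let $B_n$ act diagonally on $\bE^{\otimes r}$, so that $\sigma_i$ acts
as $\beta_i^{\otimes r}$. Write $\im(\C B_n)$ and $\im(\PP_r([n]_q))$
for the images of the two algebras in $\End(\bE^{\otimes r})$. We use
the double centralizer theorem in the following form
\cite[\S5.18]{EGH11}: if $U$ is finite-dimensional, then a semisimple
subalgebra of $\End(U)$ is the centralizer of its centralizer.

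\begin{thm}\label{thm:main}
Let $q_1q_2\ne0$ and $q=-q_2/q_1$. Assume that $q$ is not a root of
unity or, more generally, that
\begin{equation}\label{eq:hyp}
[n]_q\ne0\qquad\text{and}\qquad(-q)^k\ne1\quad\text{for }1\le k\le r.
\end{equation}
Then
\[
\im(\C B_n)=\End_{\PP_r([n]_q)}(\bE^{\otimes r}),\qquad
\im(\PP_r([n]_q))=\End_{B_n}(\bE^{\otimes r}).
\]
Moreover, $\PP_r([n]_q)$ acts faithfully precisely when $n>r$, and it is
then isomorphic to $\End_{B_n}(\bE^{\otimes r})$.
\end{thm}

\begin{proof}
Put $A=\Comm(P)$. We show that both sides of the first equality are
$\Gamma^rA$.

The case $k=1$ of \eqref{eq:hyp} says that $q_1\ne q_2$. By
\eqref{eq:basic} and \eqref{eq:pairings}, the operator
$u_i=\ff_i\phi_i/(q_2-q_1)$ is an idempotent of rank one, and
\[
\beta_i=q_1(1-u_i-qu_i).
\]
The inverse of a matrix is a polynomial in that matrix, so the
$\beta_i^{\otimes r}$ generate $\im(\C B_n)$ as an algebra. Theorem
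\ref{thm:refl} with $t_i=-q$, together with Lemma \ref{lem:A}, now gives
$\im(\C B_n)=\Gamma^rA$.

On $\End(\bE)^{\otimes r}$, taking the commutator with $P_{(j)}$ applies
the map $X\mapsto[P,X]$ to the $j$th factor. So the centralizer of
$P_{(j)}$ is
\[
\End(\bE)^{\otimes(j-1)}\otimes A\otimes\End(\bE)^{\otimes(r-j)}.
\]
The intersection of these $r$ spaces is $A^{\otimes r}$, as one sees by
extending a basis of $A$ to a basis of $\End(\bE)$. Conjugation by $S_r$
permutes the factors of $\End(\bE)^{\otimes r}$. Since $S_r$ and the
$p_j$ generate $\PP_r([n]_q)$, its centralizer is $\Gamma^rA$. This
proves the first equality.

Since $P^2=[n]_qP$, the operators $1-2P_{(j)}/[n]_q$ are involutions.
They commute with one another, and $S_r$ permutes them by conjugation.
Together with the place permutations they therefore generate a finite
group, and its linear span is $\im(\PP_r([n]_q))$. By Maschke's theorem
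this algebra is semisimple. Taking centralizers in the first equality
and applying the double centralizer theorem gives the second equality.

The last assertion now follows from Proposition \ref{prop:faithful}.
\end{proof}

The duality for the reduced representation \cite[Theorem~5.3]{DG21}
comes out of the same argument.

\begin{cor}\label{cor:reduced}
Under the hypothesis \eqref{eq:hyp}, the images of $\C B_n$ and $\C S_r$
in $\End(\bF^{\otimes r})$ are each other's centralizers.
\end{cor}

\begin{proof}
The operator $P/[n]_q$ projects $\bE$ onto $\C\ff_0$ along $\bF$, so
$\Comm(P)=\C\times\End(\bF)$. By Lemma \ref{lem:A}, the restrictions of
the $\beta_i$ to $\bF$ generate $\End(\bF)$. Each $u_i$ restricts to a
rank one idempotent on $\bF$, because $\ff_i\in\bF$. By Theorem
\ref{thm:refl}, the image of $\C B_n$ is
$\Gamma^r\End(\bF)=\End_{S_r}(\bF^{\otimes r})$. Maschke's theorem and
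the double centralizer theorem give the other equality.
\end{proof}

\begin{rmk}
(i) Under \eqref{eq:hyp}, the analogue $S'_q(n,r)=\im(\C B_n)$ of the
Schur algebra introduced in \cite[\S11]{DG21} is $\Gamma^rA$, where
$\dim A=(n-1)^2+1$. Hence
\[
\dim S'_q(n,r)=\binom{(n-1)^2+r}{r},
\]
in agreement with the value $3$ found there for $n=r=2$.

(ii) The bound on the order of $-q$ cannot be improved uniformly in $n$.
Let $n=2$, and let $-q$ have order $l$ with $2\le l\le r$. Then
$[2]_q\ne0$, and $\beta_1^{\otimes r}$ is diagonalizable with $l$
distinct eigenvalues. So $\im(\C B_2)$ has dimension $l$, whereas the
centralizer $\Gamma^rA$ of $\PP_r([2]_q)$ has dimension $r+1$.

(iii) The proof of the first equality in Theorem \ref{thm:main} does not
use the condition $[n]_q\ne0$. That equality therefore also holds when
$[n]_q=0$, as long as $-q$ has order greater than $r$.
\end{rmk}

\end{document}
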